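\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}}
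\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Sharp decay conditions for Poisson summation]{Sharp decay conditions for Poisson summation on certain Braverman-Kazhdan spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Getz and Liu \cite{GL} proved a Poisson summation formula, with boundary terms, for Schwartz functions on the Braverman-Kazhdan space $X$ attached to the Siegel parabolic of $\Sp_{2n}$ over a number field. We determine exactly how much decay, measured in $L^2$, this formula needs. Let $n\geq 2$ and $0<a\leq b$, and assume of the Archimedean component $f$ of the test function only that $f$, $\|x\|^af$ and $\|x\|^b\FF(f)$ are square integrable. The formula holds for all such $f$ with absolutely convergent sums if and only if $3n/a+n/b<4$. It holds with smoothly truncated sums if and only if $a>(n+1)/2$ and $(3n-1)/a+(n+1)/b<4$, and for almost all translates if and only if $a>(n+1)/2$. The main tool is a large sieve inequality for the rational points of $X$.
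\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a function on $\RR$ with Fourier transform $\widehat f$. The identity
$$
\sum_{m\in\ZZ}f(m)=\sum_{m\in\ZZ}\widehat f(m)
$$
is usually proved for Schwartz functions, but it needs much less. Kahane and Lemari\'e-Rieusset \cite{KL} showed that it holds, with absolutely convergent sums, when $(1+|x|)^af$ and $(1+|x|)^b\widehat f$ are square integrable and $1/a+1/b<2$, and that the bound $2$ cannot be increased. See \cite{Gr} for higher dimensions and \cite{ST} for the complete answer in weighted $L^p$ spaces on the line.

Braverman and Kazhdan \cite{BK1} predicted summation formulae on many varieties with no additive structure, and in \cite{BK2} they studied the spaces $[P,P]\backslash G$ from this point of view. We answer the question of Kahane and Lemari\'e-Rieusset, in weighted $L^2$ spaces, when $P$ is the Siegel parabolic of a symplectic group.

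\subsection{The summation formula for functions of finite decay}

Let $F$ be a number field of degree $D$ with adele ring $\A$. Let $G=\Sp_{2n}$, let $P=MN$ be the Siegel parabolic, and put
$$
X:=[P,P]\backslash G,\qquad [G]:=G(F)\backslash G(\A),\qquad \rho:=\tfrac{n+1}{2}.
$$
We assume $n\geq2$; for $n=1$ the space $X$ is a punctured plane.

Fix a maximal compact subgroup $K=K_\infty G(\widehat\OO)$ of $G(\A)$. Getz and Liu \cite{GL} construct a space $\cS_\infty\otimes\cS^\infty$ of $K$-finite Schwartz functions on $X(\A)=X(F_\infty)\times X(\A^\infty)$, and a Fourier transform $\FF$ on it. A Schwartz function $\Phi$ has Mellin transforms $\Phi_{\chi_s}$, which give Siegel Eisenstein series $E(g,\Phi_{\chi_s})$. Let $\mathcal P$ be the set of quasi-characters $\eta=\chi|\cdot|^{s_0}$ of $F^\times\backslash\A^\times$ with $\chi^2=1$, $s_0>0$ and $\rho-s_0\in\ZZ_{\geq0}$, where $s_0=\rho$ is allowed only for $\chi=1$. Put
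$$
\Theta(g,\Phi):=\sum_{\gamma\in X(F)}\Phi(\gamma g),\qquad
\BB_\eta(g,\Phi):=\frac1{\kappa_F}\mathrm{Res}_{s=s_0}E(g,\Phi_{\chi_s}),
$$
where $\kappa_F$ is the constant in Mellin inversion on $F^\times\backslash\A^\times$. The main theorem of \cite{GL}, applied to the translates of $\Phi$, is the identity
\begin{align}\label{PSF}
\Theta(g,\Phi)+\sum_{\eta\in\mathcal P}\BB_\eta(g,\FF(\Phi))
=\Theta(g,\FF(\Phi))+\sum_{\eta\in\mathcal P}\BB_\eta(g,\Phi),
\end{align}
in which every sum converges absolutely.

The transform $\FF$ extends to a unitary operator on $L^2(X(F_\infty))$. For $x\in X(F_\infty)$ let $\|x\|$ be the $D$-th power of the largest Euclidean length of the Pl\"ucker vectors $x_v$, $v|\infty$. The set $\|x\|\leq R$ then has volume proportional to $R^{n+1}$. For $a,b>0$ let $\HH^{a,b}$ be the Hilbert space of $f\in L^2(X(F_\infty))$ with
$$
\|f\|_{a,b}^2:=\big\|(1+\|x\|)^af\big\|_2^2+\big\|(1+\|x\|)^b\FF(f)\big\|_2^2<\infty .
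$$
It contains $\cS_\infty$ as a dense subspace (Proposition \ref{prop:dense}). Since $\FF$ exchanges $\HH^{a,b}$ and $\HH^{b,a}$, nothing is lost by taking $a\leq b$.

\begin{thm}\label{thm:intro}
Let $0<a\leq b$, fix $\Phi^\infty\in\cS^\infty$, and for $f\in\HH^{a,b}$ write $\Phi=f\otimes\Phi^\infty$.
\begin{enumerate}
\item Suppose that $a>\frac{n+1}2$. Then every term of \eqref{PSF} extends from $\cS_\infty$ to a continuous linear map $\HH^{a,b}\to L^1([G])$. For almost every $g$ the sums converge absolutely and \eqref{PSF} holds.
\item Suppose that $a>\frac{n+1}2$ and
\begin{align}\label{cond2}
\frac{3n-1}{a}+\frac{n+1}{b}<4 .
\end{align}
Then $f$, $\FF(f)$ and all terms of \eqref{PSF} are continuous functions, and \eqref{PSF} holds for every $g$. Here both sums over $X(F)$ are smoothly truncated:
$$
\Theta(g,\Phi)=\lim_{r\to\infty}\sum_{\gamma\in X(F)}\Psi(\gamma/r)\Phi(\gamma g)
$$
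for any $\Psi\in C_c^\infty(\wedge^nF_\infty^{2n})$ with $\Psi(0)=1$.
\item Suppose that
\begin{align}\label{cond3}
\frac{3n}{a}+\frac{n}{b}<4 .
\end{align}
Then (2) applies, and all sums in \eqref{PSF} converge absolutely for every $g$.
\end{enumerate}
\end{thm}

None of the three ranges can be enlarged, even by a boundary point.

\begin{thm}\label{thm:sharp}
Let $0<a\leq b$ and $0\neq\Phi^\infty\in\cS^\infty$. In each of the following cases there is a smooth $f\in\HH^{a,b}$ such that $\Phi=f\otimes\Phi^\infty$ has the stated property.
\begin{enumerate}
\item If $a\leq\frac{n+1}2$, then $f\geq0$ and $\sum_\gamma|\Phi(\gamma g)|=\infty$ for every $g$.
\item If \eqref{cond2} fails and $\Phi^\infty$ is the basic function, then $\Phi\geq0$ and $\sum_\gamma\Phi(\gamma)=\infty$.
\item If \eqref{cond3} fails, then $\sum_\gamma|\Phi(\gamma)|=\infty$.
\end{enumerate}
\end{thm}

For $a=b$ both \eqref{cond2} and \eqref{cond3} say that $a>n$. We also obtain the analogue of the textbook form of Poisson summation.

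\begin{cor}\label{cor:pointwise}
Let $f\in L^2(X(F_\infty))$. Suppose that $f$ and $\FF(f)$ are continuous and, for some $\eps>0$, are $O(|x|^{-\rho+\eps}\|x\|^{-\rho-2\eps})$ on $\|x\|\geq1$, where $|x|=\prod_{v|\infty}|x|_v$. Then for $\Phi=f\otimes\Phi^\infty$ all terms of \eqref{PSF} are continuous in $g$, the sums converge absolutely, and \eqref{PSF} holds for every $g$.
\end{cor}

For $F=\QQ$ the bound in the corollary is $O(|x|^{-n-1-\eps})$.

\subsection{Motivation}

The theorem of \cite{GL} has been extended in several directions. The assumption of $K$-finiteness was removed in \cite{GH}. Other maximal parabolic subgroups are treated in \cite{GHL,CG,Hs1}. For quadrics the boundary terms have been given a geometric form \cite{Ge,Hs3}. All of this work concerns Schwartz functions, and by \cite[Theorem 7.16]{Hs1} such a function stays square integrable under every algebraic differential operator on $X$. We know of no earlier result that gives an explicit finite amount of decay under which \eqref{PSF} holds.

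A second reason to ask the question is that the answer is arithmetic. The threshold on the line can be predicted by computing a volume in phase space. The corresponding condition on $X$ is $1/a+1/b<2/n$, and it does not suffice. Condition \eqref{cond2} is forced by the Lagrangians that contain a fixed rational line. Condition \eqref{cond3} is forced by a theta series of weight $1/2$, although no metaplectic group appears in \eqref{PSF}.

\subsection{Sketch of the proof}

An open subset of $X$ has coordinates $(y,Z)$, with $y$ a scalar and $Z$ a symmetric matrix. The Fourier transform turns the Pl\"ucker coordinates into differential operators, as was shown in greater generality by Hsu \cite{Hs1,Hs2}. We need these operators explicitly, and we find that they are combinations of the minors of $\partial/\partial Z$. It follows that elements of $\HH^{a,b}$ have Sobolev regularity of order $ab/(a+b)$, where the size of a frequency is essentially the product of its singular values.

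We must therefore bound the Fourier transform of the counting measure of $X(F)$ on a long, thin set of frequencies. We cover this set by boxes. As in Gallagher's lemma \cite{Ga}, each box is controlled by the number of rational points in translates of a dual box. Following an idea of Bernstein and Reznikov \cite{BR}, we average over a compact subset of $G(F_\infty)$, and this leads to a second moment over $[G]$. The second moment is computed by unfolding, as is usual for Siegel transforms (see \cite{KY,Pf}). The optimal exponent in \eqref{cond3} comes from enlarging the boxes until a dual box contains about one rational point.

These estimates show that the two sums over $X(F)$ are continuous in $f$. The boundary terms are recovered from the sums by using the action of the ideles, and \eqref{PSF} then follows from \cite{GL} by density.

\subsection{Outline of the paper}

Section \ref{sec:prelim} states the results we quote and proves two counting lemmas. The regularity of elements of $\HH^{a,b}$ is established in \S\ref{sec:local}, the second moment estimate in \S\ref{sec:moment}, and the large sieve in \S\ref{sec:sieve}. Theorem \ref{thm:intro} and its corollary are proved in \S\ref{sec:global}, and Theorem \ref{thm:sharp} in \S\ref{sec:sharp}. The density of $\cS_\infty$ is proved in Appendix \ref{App}.

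\subsection{Notation and measures}

We write $\OO$ for the ring of integers of $F$, $|\cdot|_v$ for the normalized absolute values, and $D_v=[F_v:\RR]$ for $v|\infty$. The character of $F\backslash\A$ that defines $\FF$ is $\psi$. Put
$$
A:=F_\infty^\times,\qquad Y:=\{Z\in M_n(F_\infty):Z=Z^t\},\qquad n':=2\lfloor n/2\rfloor+1 .
$$
The group of unitary characters of $A$ is $\widehat A$. For a matrix over $F_\infty$, $\|\cdot\|_\op$ is the largest operator norm of its components, and $Y_r:=\{Z\in Y:\|Z\|_\op\leq r\}$. We embed $\RR_{>0}$ diagonally in $A$, so that $|r|=r^D$. Hecke characters $\chi$ are trivial on $\RR_{>0}$, and $\chi_s=\chi|\cdot|^s$.

For a function $u$ and a finite measure $\nu$ on $A\times Y$ we put
$$
\widehat u(\eta,T):=\int u(y,Z)\,\eta^{-1}(y)\psi(-\tr TZ)\,d^\times y\,dZ,\qquad
\widehat\nu(\eta,T):=\int\eta(y)\psi(\tr TZ)\,d\nu .
$$
With the dual measure on $\widehat A\times Y$ one has $\int u\,d\nu=\int\widehat u\,\widehat\nu$.

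The letter $\eps$ denotes a small positive number, which may change from line to line. Implied constants may depend on $F,n,\psi,a,b,\eps,\Phi^\infty$ and on fixed cutoff functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates on $X$}

The Pl\"ucker embedding \cite[\S2.1]{GL} identifies $X$ with the set of wedge products of bases of Lagrangian subspaces. We write $L_x$ for the Lagrangian of $x$. Scalars act on the left and $G$ acts on the right. We fix $K_v$-invariant norms $|\cdot|_v$ on the spaces $\wedge^kF_v^{2n}$ with $|yx|_v=|y|_v|x|_v$, using the maximum of the coordinates at finite places. Thus $X(\OO_v)=\{|x|_v=1\}$, and on $X(F_\infty)$
$$
|x|=\prod_{v|\infty}|x|_v\leq\|x\|=\max_{v|\infty}|x|_v^{D/D_v}.
$$
We define $\|y\|$ for $y\in A$ in the same way.

For symmetric $Z$ let $x(Z)$ be the wedge product of the rows of $(I_n\ Z)$. Its coordinates are the minors of $Z$, up to sign. The points $y\,x(Z)$ form a dense open subset of $X$, which we call the \textbf{chart}. On it the invariant measure is $|y|^{n+1}d^\times y\,dZ$. For $\mathbf u(Z)=\left(\begin{smallmatrix}I&Z\\&I\end{smallmatrix}\right)$ and $\mathbf m(h)=\left(\begin{smallmatrix}h^{-t}&\\&h\end{smallmatrix}\right)$ one has
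\begin{align}\label{action}
x(Z)\mathbf u(Z')=x(Z+Z'),\qquad x(Z)\mathbf m(h)=(\det h)^{-1}x(h^tZh).
\end{align}
For a function $f$ on $X(F_\infty)$ we put $\widetilde f(y,Z):=|y|^\rho f(y\,x(Z))$. This identifies $L^2(X(F_\infty))$ with $L^2(A\times Y)$.

Since $[P,P](F)\backslash[P,P](\A)$ has finite volume, there is a constant $c_X>0$ such that
\begin{align}\label{mean}
\int_{[G]}\Theta(g,\Phi)\,dg=c_X\int_{X(\A)}\Phi(x)\,dx\qquad(\Phi\geq0).
\end{align}
Fix a compact $K_\infty$-bi-invariant neighborhood $\UU$ of $1$ in $G(F_\infty)$. If $\phi\geq0$ is a function on $[G]$ that is invariant under a fixed compact open subgroup of $G(\A^\infty)$, then
\begin{align}\label{locglob}
\int_\UU\phi(gp)\,dg\ll\int_{[G]}\phi(gp)\,dg=\int_{[G]}\phi(g)\,dg,
\end{align}
uniformly in $p\in G(F_\infty)$.

\subsection{The Fourier transform}\label{ssec:facts}

For a quasi-character $\eta$ of $F_v^\times$ the Mellin transform is
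$$
\Phi_\eta(x)=\int_{F_v^\times}\Phi(yx)\eta(y)|y|_v^\rho\,d^\times y,
$$
and the adelic transform is defined in the same way. Let $M_\eta h(g)=\int_{N(F_v)}h(w_0^{-1}ug)\,du$ be the intertwining operator on functions with the homogeneity of $\Phi_\eta$. Substituting $u=\mathbf u((Z-Z')^{-1})$ gives
\begin{align}\label{kernel}
M_\eta h(x(Z))=\int k_\eta(Z-Z')h(x(Z'))\,dZ',\qquad k_\eta(Z):=\eta(\pm\det Z)|\det Z|_v^{-\rho},
\end{align}
with a sign that depends only on $n$. The integral converges for $\re\,\eta>\rho-1$, because $|\det Z|_v^z$ is locally integrable for $z>-1$ and $P\backslash G(F_v)$ is compact. By \cite[Theorem 4.4]{GL} the Fourier transform is characterized by
\begin{align}\label{FT}
\FF(\Phi)_{\eta^{-1}}=M^*_\eta\Phi_\eta,\qquad M_\eta^*:=\gamma(1-\rho,\eta,\psi)\prod_{r=1}^{\lfloor n/2\rfloor}\gamma(2r-n,\eta^2,\psi)\cdot M_\eta .
\end{align}
As in \cite{GL}, put
\begin{align*}
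d(s,\chi)&:=L(s+\rho,\chi)\prod_{r=1}^{\lfloor n/2\rfloor}L(2s+n+1-2r,\chi^2),\\
a_{w_0}(s,\chi)&:=L(s+1-\rho,\chi)\prod_{r=1}^{\lfloor n/2\rfloor}L(2s-n+2r,\chi^2).
\end{align*}
We use the following known facts.

\begin{enumerate}
\item[(F1)] The operator $M_\eta^*$ is unitary for unitary $\eta$, by \cite[Lemma 1.1]{Ik} and the symmetry of the kernel \eqref{kernel}. So $\FF$ is unitary on $L^2(X(F_v))$ (see also \cite{BK2,GH}), and $\FF^{-1}(f)(x)=\FF(f)(\pm x)$ with a fixed sign. It commutes with $G(F_v)$. If $\ell(c)\Phi(x):=|c|^\rho\Phi(cx)$, then $\FF\circ\ell(c)=\ell(c^{-1})\circ\FF$.

\item[(F2)] Let $v|\infty$. The Mellin transform of a Schwartz function is holomorphic for $\re\,\eta>-\frac12$ and decreases rapidly in vertical strips. The space $C_c^\infty(X(F_v),K_v)$ of $K_v$-finite test functions lies in the Schwartz space \cite[Proposition 4.7]{GL}. In particular $M_\eta^*$ is holomorphic for $\re\,\eta<\frac12$. On a $K_v$-type the entries of $M^*_{\chi_s}$ are rational multiples of $e^{cs}d(-s,\bar\chi)/d(s,\chi)$ with $c\in\RR$ \cite[Theorem 2.1]{Ar}. By Stirling's formula they have polynomial growth in each vertical strip, away from finitely many poles.

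\item[(F3)] Let $v$ be finite. A Schwartz function has bounded support and is $O(|x|_v^{-\rho})$ \cite[Lemma 5.1]{GL}. The basic function $\mathbf b_v$ is nonnegative, is supported in $|x|_v\leq1$, and equals $1$ on $X(\OO_v)$. For almost all $v$ and unramified $\chi$, the sections $(\mathbf b_v)_{\chi_s}$ and $M_{\chi_s}(\mathbf b_v)_{\chi_s}$ equal $d(s,\chi)$ and $a_{w_0}(s,\chi)$ on $X(\OO_v)$ \cite[Lemmas 5.2--5.4]{GL}.

\item[(F4)] For Schwartz $\Phi$, the poles of $E(g,\Phi_{\chi_s})$ in $\re(s)\geq0$ are simple and lie in $\mathcal P$. Away from them the series decreases rapidly in the analytic conductor of $\chi_s$, uniformly in vertical strips \cite[Theorems 6.1 and 6.3]{GL}.
\end{enumerate}

The Euler product of $d(s,1)$ converges for $s>0$. So by (F3), for each $\Phi^\infty\in\cS^\infty$ there are numbers $w_c\geq0$ with
\begin{align}\label{majorant}
|\Phi^\infty|\leq\sum_cw_c\one_{cX(\widehat\OO)},\qquad\sum_cw_c|c|^s<\infty\quad(s>\rho).
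\end{align}
Here $c$ runs over the finite ideles in a fixed compact subset of $\A^\infty$, modulo $\widehat\OO^\times$. In particular $\Phi^\infty$ is integrable.

By (F1) the groups $G(F_\infty)$ and $A$ act on $\HH^{a,b}$ by strongly continuous representations. By (F2) we have $\cS_\infty\subset\HH^{a,b}$.

\begin{prop}\label{prop:dense}
The space $\cS_\infty$ is dense in $\HH^{a,b}$ for all $a,b>0$.
\end{prop}

The proof uses only (F1) and (F2), and is given in Appendix \ref{App}.

\subsection{Counting rational subspaces}

The first lemma is a form of the equidistribution of rational points on flag varieties (compare \cite{FMT}). It is also valid for $n=1$.

\begin{lem}\label{lem:count}
If $\Omega\subset X(\A)$ is open and nonempty, then $\#(X(F)\cap r\Omega)\gg_\Omega|r|^{n+1}$ for all large $r\in\RR_{>0}$.
\end{lem}

\begin{proof}
Choose a finite set $S$ of finite places and a real function $\Phi=f\otimes\Phi_S\otimes\one_{X(\widehat\OO^S)}$ with $\Phi\leq\one_\Omega$ and $\int\Phi>0$. We may take $f\in\bigotimes_vC_c^\infty(X(F_v),K_v)$ and $\Phi_S\in C_c^\infty(X(F_S))$: approximate a bump function uniformly by a $K_\infty$-finite one, and subtract a small $K_\infty$-invariant bump. The Mellin transform of $\Phi$ is that of a Schwartz function times $d^S(s,\chi)^{-1}$, and this factor is bounded for $\re(s)\geq\frac12$. Mellin inversion gives
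$$
\sum_{\gamma\in X(F)}\Phi(\gamma/r)=\frac1{2\pi i\kappa_F}\sum_\chi\int_{\re(s)=\rho+1}|r|^{s+\rho}E(1,\Phi_{\chi_s})\,ds .
$$
By (F4) we may move the contour to $\re(s)=\rho-\frac12$. We cross only the pole at $\chi=1$, $s=\rho$, whose residue is a positive multiple of $\int\Phi$.
\end{proof}

For an isotropic subspace $W\subset F^{2n}$ with Pl\"ucker vector $w$, and for $g\in G(\A)$, let $H(Wg):=\prod_v|wg|_v$. The zero subspace has height $1$. Put
$$
\lambda(g):=\min_WH(Wg),\qquad[G]_\Lambda:=\{g\in[G]:\lambda(g)\geq\Lambda^{-1}\}.
$$
One has $\lambda(g)\gg\mathrm{ht}(g)^{-O(1)}$, where $\mathrm{ht}$ is the usual height on $G(\A)$. For transversal Lagrangians the product formula gives $H(Lg)H(L'g)\gg1$. Finally put
$$
e_0:=2n+2,\qquad e_k:=2n+1-k\quad(1\leq k\leq n).
$$

\begin{lem}\label{lem:pairs}
\begin{enumerate}
\item For $0\leq k<n$ and $t_1,t_2>0$,
$$
\int_{[G]}\sum_{L,L'}H((L\cap L')g)^\eps\,dg\ll(t_1t_2)^{(e_k+\eps)/2}.
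$$
The sum is over rational Lagrangians with $\dim L\cap L'=k$, $H(Lg)\leq t_1$ and $H(L'g)\leq t_2$.
\item The number of rational flags $W\subset L$ with $L$ Lagrangian, $\dim W=n-1$, $H(W)\leq t_1$ and $H(L)\leq t_2$ is $O(t_1^nt_2^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_r(t_1,t_2)$ be the integral in (1) for $k=0$ and the group $\Sp_{2r}$. Let $L_0$ be the Lagrangian fixed by $P$ and $L_1$ the opposite one. The Lagrangians transversal to $L_0$ are the $L_1u$ with $u\in N(F)$. Let $v(t)$ be the volume of $\{u\in N(\A):H(L_1u)\leq t\}$. It vanishes for small $t$. It is $O(t^s)$ for every $s>r+1$, because the intertwining integral $\int_{N(\A)}H(L_1u)^{-s}du$ converges there \cite[II.1.6]{MW}. Unfolding and the Iwasawa decomposition give, for some constant $c$,
$$
I_r(t_1,t_2)\ll\int_0^{ct_1}v(ct_2h)\,d^\times h\ll(t_1t_2)^s,
$$
and $I_r(t_1,t_2)=0$ unless $t_1t_2\gg1$. This proves (1) for $k=0$.

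For $k>0$ we unfold the sum over $W=L\cap L'$. The stabilizer of $W$ has Levi subgroup $\GL_k\times\Sp_{2n-2k}$, and the inverse of its modular character is $H(W\cdot)^{e_k}$. The images of $L$ and $L'$ in $W^\perp/W$ are transversal, and their heights are divided by the height of $W$. With $s=n-k+1+\eps/4$ the integral is therefore
$$
\ll\int_0^\infty h^{e_k+\eps}I_{n-k}(ct_1/h,ct_2/h)\,d^\times h\ll(t_1t_2)^s\int_{h^2\ll t_1t_2}h^{k-1+\eps/2}\,d^\times h .
$$
This gives (1).

For (2), heights change by bounded factors under $\UU$. By \eqref{locglob} it is enough to bound the integral of the count over $[G]$. The inverse modular character of the stabilizer of the flag is $H(W\cdot)^nH(L\cdot)^2$, so unfolding gives $O(t_1^nt_2^2)$.
\end{proof}

\section{Normalized intertwining operators and differential operators}\label{sec:local}

Let $v|\infty$ and let $\iota:F_v\to\CC$ be a continuous embedding. Put $\vartheta=\iota(y)\,\partial/\partial\iota(y)$, and let $\partial$ be the symmetric matrix with entries $\frac12(1+\delta_{ij})\,\partial/\partial\iota(Z_{ij})$. At complex places these are Wirtinger derivatives. For $I,J\subset\{1,\dots,n\}$ of equal size, $\partial_{I,J}$ is the corresponding minor of $\partial$. A derivative of a minor is a combination of smaller minors. Hence Leibniz's rule expresses $\partial_{I,J}(\beta u)$ through derivatives of $\beta$ and the functions $\partial_{I',J'}u$ with $|I'|\leq|I|$.

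Let $p_i$ be a basis for the span of all minors of a generic symmetric matrix, including the empty minor $1$. Let $x_i$ be the linear form on $X(F_v)$ with $x_i(y\,x(Z))=\iota(y)p_i(\iota Z)$. Then $\sum_i|x_i(x)|\asymp|x|_v^{1/D_v}$.

For a quasi-character $\eta$ of $F_v^\times$ define $z(\eta)=z_\iota(\eta)$ by $\vartheta\eta=z(\eta)\eta$. Put $\langle\eta\rangle:=1+\max_\iota|z_\iota(\eta)|$. When $\re\,\eta$ is bounded, $\langle\eta\rangle\asymp1+|z_\iota(\eta)|$ for each $\iota$. Finally let
$$
q_k(z):=\prod_{j=k}^{n'-1}\left(z-\rho+\tfrac j2\right)\qquad(0\leq k\leq n).
$$
All roots of $q_0$ are real and at least $\frac12$.

\begin{lem}\label{lem:cayley}
There are polynomials $c_{I,J,i}$ such that, for $\phi\in C_c^\infty(X(F_v),K_v)$ and $|I|=|J|=k$,
$$
q_k(z(\eta))\,\partial_{I,J}\big[\FF(\phi)_{\eta^{-1}}(x(Z))\big]=\sum_ic_{I,J,i}(\iota Z)\,\FF(x_i\phi)_{\eta^{-1}\iota}(x(Z))
$$
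as meromorphic functions of $\eta$. The matrix $(c_{I,J,i})$ has a left inverse with polynomial entries.
\end{lem}

\begin{proof}
Write $z=z(\eta)$. The symmetric Cayley identity \cite[Theorem 2.2]{CSS} says that
$$
\partial_{I,J}(\det Z)^s=\pm s(s+\tfrac12)\cdots(s+\tfrac{k-1}2)(\det Z)^{s-1}\det Z_{I^c,J^c}.
$$
Hence $q_k(z)\partial_{I,J}k_\eta(Z)=\pm q_0(z)\,\iota(\det Z_{I^c,J^c})\,k_{\eta\iota^{-1}}(Z)$.

Tate's local functional equation, applied to the derivative of a test function, shows that $\gamma(0,\omega\iota^{-1},\psi)$ is a nonzero constant times $(z(\omega)-1)\gamma(0,\omega,\psi)$. So replacing $\eta$ by $\eta\iota^{-1}$ multiplies the product of $\gamma$-factors in \eqref{FT} by a constant times
$$
(z-\rho)\prod_{r=1}^{\lfloor n/2\rfloor}(2z-2\rho+2r)(2z-2\rho+2r-1),
$$
which is a constant times $q_0(z)$.

Now differentiate \eqref{kernel} under the integral sign, for $\re\,\eta$ large. Expand the minor $\det(Z-Z')_{I^c,J^c}$ in the $p_i(Z')$, and use $x_i\phi_\eta=(x_i\phi)_{\eta\iota^{-1}}$. This gives the identity. The left inverse comes from expanding $p_i(Z')=p_i(Z-(Z-Z'))$ in the minors of $Z-Z'$.
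\end{proof}

The next lemma will bound the norms of our counterexamples.

\begin{lem}\label{lem:upper}
Let $r,q\geq1$ and $m>0$. Let $f$ be a smooth function supported on the points $y\,x(Z)$ with $(y/r,Z)$ in a fixed compact subset of $A\times Y$. Suppose that $\|\vartheta^j\mathcal D\widetilde f\|_2\ll_{j,N}q^{2N}m$ for all $v,\iota,j,N$ and every product $\mathcal D$ of $N$ of the operators $\partial_{I,J}$. Then
$$
\|f\|_{a,b}\ll\big(|r|^a+|q^2/r|^b\big)m .
$$
\end{lem}

\begin{proof}
Lemma \ref{lem:cayley} and Mellin inversion give $\FF(x_i\phi)=\xi_i\FF(\phi)$ on the chart. Here $\xi_i$ is a finite sum of operators $\iota(y)^{-1}c(\iota Z)\vartheta^j\partial_{I,J}$ with $c$ a polynomial. Its formal adjoint $\xi_i^*$ has the same shape, for the embedding $\bar\iota$. Pairing with $f$ gives $\bar x_i\FF^{-1}(f)=\FF^{-1}(\xi_i^*f)$. By iteration and (F1), $\|x_i^N\FF(f)\|_2\ll(q^2/r)^Nm$ for every $N$. H\"older's inequality now gives $\|\,\|x\|^b\FF(f)\|_2\ll|q^2/r|^bm$. The remaining part of the norm is $O(|r|^am)$.
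\end{proof}

For $T\in Y$ let $s_1(T_v)\geq\dots\geq s_n(T_v)$ be the singular values of $T_v$. For a quasi-character $\eta$ of $A$ put $\langle\eta\rangle:=\prod_v\langle\eta_v\rangle^{D_v}$ and
$$
\cC(\eta,T):=\prod_{v|\infty}\Big(\langle\eta_v\rangle^{n'-n}\prod_{j=1}^n\big(\langle\eta_v\rangle+s_j(T_v)\big)\Big)^{D_v}.
$$
The expression in the large parentheses is comparable to
$$
\sum_{I,J}\langle\eta_v\rangle^{n'-|I|}\,|\iota\det(T_v)_{I,J}| .
$$
The weight $\cC$ is \textbf{moderate}: translating $(\eta,T)$ by $(\eta',T')$ changes it by a factor that is at most polynomial in $\langle\eta'\rangle+\|T'\|_\op$.

\begin{prop}\label{prop:sobolev}
Let $a,b>0$, $\sigma=ab/(a+b)$ and $\beta\in C_c^\infty(Y)$. For $f\in\HH^{a,b}$ and $u=\beta\widetilde f$ one has
$$
\|\cC^\sigma\widehat u\|_{L^2(\widehat A\times Y)}\ll\|f\|_{a,b}.
$$
\end{prop}

\begin{proof}
Write $f=\FF(\phi)$. Fix an integer $N>b$ and an embedding $\iota_v$ for each $v$. Put
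$$
Q(\eta):=\prod_v\prod_{i=0}^{ND_v-1}q_0(z(\eta_v)-i),\qquad W(\eta):=|Q(\eta)|\langle\eta\rangle^{-n'N}.
$$
The function $W$ is bounded when $\re\,\eta$ is bounded.

Suppose first that $\phi\in\bigotimes_vC_c^\infty(X(F_v),K_v)$. Then $\widehat u(\eta,\cdot)$ is the Fourier transform of $\beta\,\FF(\phi)_{\eta^{-1}}$, and is meromorphic in $\eta$. We have $|q_0(z(\eta_v))|\langle\eta_v\rangle^{-k}\ll|q_{k'}(z(\eta_v))|$ for $k'\leq k$. By Lemma \ref{lem:cayley} and Leibniz's rule,
$$
q_0(z(\eta_v))\langle\eta_v\rangle^{-|I|}\,\partial_{I,J}\big[\beta\,\FF(\phi)_{\eta^{-1}}\big]
$$
is therefore a linear combination, with bounded coefficients, of functions $\beta'\,\FF(x_i\phi)_{\eta^{-1}\iota_v}$. Here $\beta'$ runs over a fixed finite subset of $C_c^\infty(Y)$. Apply this $ND_v$ times at each place. If $\eta\in\widehat A|\cdot|^N$, the final character $\eta^{-1}\prod_v\iota_v^{ND_v}$ is unitary. Plancherel's theorem and (F1) then give
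\begin{align}\label{endpoint}
\int_{\widehat A|\cdot|^N}\int_YW^2\cC^{2N}|\widehat u|^2\ll\big\||x|^N\phi\big\|_2^2 .
\end{align}
The same iteration with $k=0$ shows, by (F2), that $Q(\eta)\widehat u(\eta,T)$ is holomorphic and rapidly decreasing for $0\leq\re\,\eta_v\leq N$.

To interpolate, fix a nonzero $\omega\in C_c^\infty(A)$. For $\chi\in\widehat A$ convolve $u$ in the variable $y$ with $\langle\chi\rangle^{-n'N}Q(\vartheta)(\omega\chi)$, and take the Fourier transform in $Z$. Call the result $Vu(\chi,y,T)$. Its Mellin transform in $y$ is
$$
\langle\chi\rangle^{-n'N}Q(\eta)\,\widehat\omega(\eta\chi^{-1})\,\widehat u(\eta,T).
$$
Apply Plancherel's theorem in $y$ and integrate over $\chi$. Since $\widehat\omega$ decreases rapidly and the weights are moderate, we obtain
\begin{align}\label{gabor}
\big\||y|^{-s}\cC(\chi,T)^mVu\big\|_2^2\asymp\int_{\widehat A|\cdot|^s}\int_YW^2\cC^{2m}|\widehat u|^2 .
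\end{align}
This holds for $s=0$ and $s=-a$ for every $f\in\HH^{a,b}$. By a shift of contour it also holds for $s=N$ when $\phi$ is as in the previous paragraph.

By \eqref{endpoint} and density,
$$
\big\|(\cC/|y|)^sVu\big\|_2\ll\big\||x|^s\phi\big\|_2
$$
for $s=0$ and $s=N$. Interpolation with change of measure \cite{SW} gives the same bound for $s=b$. Taking $(s,m)=(-a,0)$ in \eqref{gabor} gives $\||y|^aVu\|_2\ll\||x|^af\|_2$. Since $\cC^\sigma\leq|y|^a+(\cC/|y|)^b$, the case $(s,m)=(0,\sigma)$ yields
$$
\|W\cC^\sigma\widehat u\|_2\ll\|f\|_{a,b}.
$$

Finally, for each $\eta\in\widehat A$ the embeddings can be chosen so that $\re\,z(\eta_v)\leq0$ for all $v$. For that choice $W(\eta)\gg1$. Summing over the finitely many choices proves the proposition.
\end{proof}

\section{A second moment estimate}\label{sec:moment}

Fix $\delta>0$, sufficiently small in terms of $F$, $n$ and $\psi$. For $\tau=(\tau_v)_{v|\infty}$ with all $\tau_v\geq1$, put $|\tau|:=\prod_v\tau_v^{D_v}$. Let $U_\tau$ be the set of $y\in A$ such that each $y_v$ is within distance $\delta/\tau_v$ of $1$. Its volume is comparable to $|\tau|^{-1}$.

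\begin{defn}
A \textbf{packet of type $(\tau,t)$} is a smooth function $\varphi$ on $X(F_\infty)$ with the following properties. It is supported in $y_0U_\tau\,x(Y_1)$ for some $y_0\in A$ with $|y_0|=t$, and every monomial in the operators $\tau_v^{-1}\vartheta$ takes it to a bounded function. These bounds are regarded as fixed.
\end{defn}

In this section $\Phi=\varphi\otimes\Phi^\infty$ for such a packet. We write $|\Theta(g,\Phi)|^2=\sum_{k=0}^n\Theta_k(g,\Phi)$, where
$$
\Theta_k(g,\Phi):=\sum_{\dim L_\gamma\cap L_{\gamma'}=k}\Phi(\gamma g)\overline{\Phi(\gamma'g)} .
$$

\begin{lem}\label{lem:Thetak}
One has
$$
\int_{[G]}\Theta_k(g,|\Phi|)\lambda(g)^\eps\,dg\ll
\begin{cases}|\tau|^{-1}t^{e_n+\eps}&\text{if }k=n,\\ |\tau|^{-2}t^{e_k+\eps}&\text{if }k<n.\end{cases}
$$
For $k=0$ the factor $\lambda(g)^\eps$ may be omitted.
\end{lem}

\begin{proof}
Let $\Pi_i:=U_\tau x(Y_i)\times X(\widehat\OO)$ for $i=1,2$. For ideles $c,c'$ put
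$$
J_i(c,c'):=\int_{[G]}\sum_{\dim L_\gamma\cap L_{\gamma'}=k}\one_{c\Pi_i}(\gamma g)\one_{c'\Pi_i}(\gamma'g)\,H((L_\gamma\cap L_{\gamma'})g)^\eps\,dg .
$$
We have $(e_k+\eps)/2>\rho$. So by \eqref{majorant} it is enough to prove the stated bounds for $J_1(c,c')$, with $t$ replaced by $|cc'|^{1/2}$.

Let $\Omega$ be a small fixed neighborhood of $1$ in $A$. A set $F^\times\gamma g$ meets $c\,\Omega\Pi_2$ at most once, because the ratio of two points of the intersection is a unit of $\OO$ close to $1$. If it meets this set, then $H(L_\gamma g)\ll|c|$. For $k=n$, \eqref{mean} therefore gives $J_1(c,c')\ll|\tau|^{-1}\min(|c|,|c'|)^{n+1+\eps}$, as required.

Now let $r=n-k\geq1$, and let $z\in A$ be close to $1$. By \eqref{action} we have $\Pi_1\mathbf m(z^{-1}I_n)\subset z^n\Pi_2$. Translating $g$ on the right gives
\begin{align}\label{J1}
J_1(c,c')\ll J_2(z^nc,z^nc').
\end{align}
We also claim that
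\begin{align}\label{J2}
J_2(c,c')\asymp J_2(z^rc,z^{-r}c').
\end{align}
By Witt's theorem the pairs $(L,L')$ with $\dim L\cap L'=k$ form one $G(F)$-orbit. The stabilizer of a pair is $(\GL_k\times\GL_r)\ltimes U$ with $U$ unipotent. After unfolding, $J_2$ is an integral over $(\GL_k\times\GL_r)(F)U(\A)\backslash G(\A)$. Left translation by the scalar $z\in\GL_r(F_\infty)$ preserves this quotient and changes its measure by a bounded factor. It multiplies the Pl\"ucker vectors of $L$ and $L'$ by $z^r$ and $z^{-r}$, and it fixes that of $L\cap L'$. This proves \eqref{J2}.

Elements of $A$ close to $1$ have roots close to $1$. So \eqref{J1} and \eqref{J2} give $J_1(c,c')\ll J_2(yc,y'c')$ for all $y,y'\in\Omega$. Integrate over $y$ and $y'$, and use
$$
\int_\Omega\one_{yc\Pi_2}\,d^\times y\ll|\tau|^{-1}\one_{c\Omega\Pi_2}.
$$
This bounds $J_1(c,c')$ by $|\tau|^{-2}$ times the integral in Lemma \ref{lem:pairs}(1), with $t_1\asymp|c|$ and $t_2\asymp|c'|$.
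\end{proof}

Without absolute values the transversal pairs contribute less.

\begin{lem}\label{lem:transversal}
One has
$$
\int_{[G]}\Theta_0(g,\Phi)\,dg\ll\Big|\int\varphi\Big|^2+|\tau|^{-1/2}t^{2n+\eps}.
$$
Moreover there is $\delta'>0$ such that, for all $\Lambda\geq1$,
$$
\int_{[G]-[G]_\Lambda}\Theta_0(g,|\Phi|)\,dg\ll\Lambda^{-\delta'}t^{O(1)}\int_{[G]}\Theta_0(g,|\Phi|)\,dg .
$$
\end{lem}

\begin{proof}
Two transversal points of the support have heights $O(t)$, and the product of their heights is $\gg1$. So we may assume $t\gg1$, and only points of height $\gg t^{-1}$ contribute. By Lemma \ref{lem:Thetak} we may unfold the sum over $\gamma'$. Up to a constant the first integral becomes
\begin{align}\label{unfolded}
\int_{[P,P](\A)\backslash G(\A)}\overline{\Phi(g)}\int_{[\SL_n]}\int_{N(\A)}\sum_{\alpha\in F^\times}\Phi(\alpha\cdot w_0^{-1}umg)\,du\,dm\,dg .
\end{align}
Here $[\SL_n]=\SL_n(F)\backslash\SL_n(\A)$, and the integral over $N(\A)$ does not depend on $m$. Mellin inversion in $\alpha$ turns \eqref{unfolded} into a constant times
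$$
\sum_\chi\int_{\re(s)=\rho+1}\mathcal Z(\chi_s)\,ds,\qquad\mathcal Z(\eta):=\int_{X(\A)}\overline{\Phi(x)}\,M_\eta\Phi_\eta(x)\,dx .
$$
Only characters $\chi$ of bounded finite conductor occur.

Write $\Phi^\infty=\Phi_S\otimes\mathbf b^S$ for a large finite set $S$ of finite places. We examine the three factors of $\mathcal Z(\chi_s)$ in the strip $\rho-1+\eps\leq\re(s)\leq\rho+1$.

The factor at $S$ is holomorphic and bounded, by (F3) and the convergence of \eqref{kernel}.

The factor at the finite places outside $S$ is $d^S(s,\chi)a_{w_0}^S(s,\chi)$. This is $L^S(s+1-\rho,\chi)$ times an absolutely convergent Euler product. Its only pole is at $\chi=1$, $s=\rho$, and away from that pole it is $O(\langle\chi_s\rangle^{1/2})$ by the convexity bound.

By \eqref{kernel} the Archimedean factor is
$$
\int_{Y_1}\int_{Y_1}(\bar\varphi)_\eta(x(Z))\,\varphi_\eta(x(Z'))\,k_\eta(Z-Z')\,dZ\,dZ',\qquad\eta=\chi_s .
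$$
At the pole it equals $|\int\varphi|^2$. Integration by parts in $y$ shows that it is
$$
\ll_Nt^{2\rho+2\re(s)}|\tau|^{-2}\prod_v(1+\langle\eta_v\rangle/\tau_v)^{-N}.
$$

Move the contour to $\re(s)=\rho-1+\eps$. The measure $\sum_\chi\int ds$ pushes forward to a Haar measure on a closed subgroup of $\widehat A$, so it gives bounded mass to every unit ball. The shifted integral is therefore $O(t^{2n+2\eps}|\tau|^{-2}|\tau|^{3/2})$. This proves the first assertion.

For the second, unfold in the same way. The integral is at most \eqref{unfolded} for $|\Phi|$, with $m$ restricted by the condition that $\lambda(umg)<\Lambda^{-1}$ for some $u\in N(\A)$. The measure of this set of $m$ depends only on the class of $g$ modulo $M(F)[P,P](\A)$. So for the $g$ that contribute we may assume $\mathrm{ht}(g)\ll t^{O(1)}$. Take $u$ in a compact fundamental domain and $m$ in a Siegel set. Then $\lambda(umg)\gg(t\,\mathrm{ht}(m))^{-O(1)}$. The measure of the part of a Siegel set where $\mathrm{ht}(m)>y$ is bounded by a negative power of $y$. Hence the set of $m$ has measure $O(\Lambda^{-\delta'}t^{O(1)})$.
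\end{proof}

\begin{prop}\label{prop:moment}
For $\Lambda\geq2+t$ one has
\begin{align}
\int_{[G]_\Lambda}\Theta(g,|\Phi|)^2\,dg&\ll\Lambda^\eps\big(|\tau|^{-1}t^{n+1}+|\tau|^{-2}t^{2n+2}\big),\label{moment:abs}\\
\int_{[G]_\Lambda}|\Theta(g,\Phi)|^2\,dg&\ll\Big|\int\varphi\Big|^2+\Lambda^\eps\big(|\tau|^{-1}t^{n+1}+|\tau|^{-1/2}t^{2n}\big).\label{moment:sign}
\end{align}
\end{prop}

\begin{proof}
The first bound follows from Lemma \ref{lem:Thetak}, since $n+1\leq e_k\leq2n+2$. For the second, enlarge the domain to $[G]_{\Lambda^B}$ with $B$ a large constant. The terms with $k\geq1$ have $n+1\leq e_k\leq2n$ and are covered by Lemma \ref{lem:Thetak}. The term $k=0$ is the integral over $[G]$ minus the integral over the complement of $[G]_{\Lambda^B}$. The former is bounded in Lemma \ref{lem:transversal}. By Lemmas \ref{lem:Thetak} and \ref{lem:transversal}, the latter is $O(|\tau|^{-2}t^{2n})$ once $B$ is large.
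\end{proof}

\section{A large sieve inequality for $X(F)$}\label{sec:sieve}

For $g\in\UU$ define a measure on $A\times Y$ by
$$
\mu_g:=\sum_\gamma\Phi^\infty(\gamma)|y|^{-\rho}\delta_{(y,Z)} .
$$
The sum is over the $\gamma\in X(F)$ for which $\gamma g=y\,x(Z)$ lies in the chart of $X(F_\infty)$. Fix $\omega\in C_c^\infty(A\times Y)$. Let $y_1\in A$, and put
$$
R:=|y_1|,\qquad\nu_g:=\omega(y/y_1,Z)\,\mu_g .
$$
This measure has finite support. It vanishes unless $R\gg1$, since heights are bounded below.

\begin{thm}\label{thm:sieve}
For $R\gg1$ and $C\geq1$ one has
\begin{align}
\int_\UU\ \sup_{|\nu|\leq|\nu_g|}\int_{\cC\leq C}|\widehat\nu|^2\,dg&\ll(RC)^\eps\big(C^n+R^{n+1}+R^nC^{n/2}\big),\label{sieve:abs}\\
\int_\UU\int_{\cC\leq C}|\widehat\nu_g|^2\,dg&\ll(RC)^\eps\big(C^n+R^{n+1}+R^{n-1}C^{(n+1)/2}\big).\label{sieve:sign}
\end{align}
Moreover the set $\{\cC\leq C\}\subset\widehat A\times Y$ has volume $O(C^{n+\eps})$.
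\end{thm}

\begin{proof}
\emph{Step 1: cells and boxes.} Divide $\{\cC\leq C\}$ into $O(C^\eps)$ cells, on each of which
$$
\tau_v/2<\langle\eta_v\rangle\leq\tau_v,\qquad m_{v,j}/2<\langle\eta_v\rangle+s_j(T_v)\leq m_{v,j}
$$
for fixed powers of two $\tau_v$ and $m_{v,j}$. It is enough to treat one cell. With $M_j:=\prod_vm_{v,j}^{D_v}$ we have
\begin{align}\label{cell}
M_1\geq\dots\geq M_n\geq|\tau|\geq1,\qquad|\tau|^{n'-n}M_1\cdots M_n\ll C .
\end{align}

For $h\in\GL_n(F_\infty)$ with $\|h^{-1}\|_\op\ll1$, the \textbf{box} of $h$ is the set of $(\eta,T)$ with $\langle\eta_v\rangle\leq\tau_v$ for all $v$ and $\|h^{-1}Th^{-t}\|_\op\leq1$. Its volume is $O(V)$, where $V:=|\tau||\det h|^{n+1}$.

For $0\leq\alpha\leq1$ put $m_{v,j}(\alpha):=m_{v,j}^{1-\alpha}m_{v,1}^\alpha$ and $M_j(\alpha):=M_j^{1-\alpha}M_1^\alpha$. We claim that the cell is covered by $O(B(\alpha))$ boxes with $V\asymp V(\alpha)$, where
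$$
B(\alpha):=\prod_jM_j(\alpha)^{\rho-j},\qquad V(\alpha):=|\tau|\prod_jM_j(\alpha)^\rho .
$$
Let $h_\alpha$ be the diagonal matrix with entries $m_{v,j}(\alpha)^{1/2}$, and let $K'$ be the standard maximal compact subgroup of $\GL_n(F_\infty)$. By the spectral theorem at real places and the Takagi factorization at complex places, the cell lies in the union of the boxes of the elements of $K'h_\alpha$. Let $\Omega$ be a small symmetric neighborhood of $1$ in $\GL_n(F_\infty)$. Choose a maximal set of $h\in K'h_\alpha$ for which the sets $h\Omega$ are disjoint. Then the boxes of the elements $2h$ cover the cell. Their number is $O(\mathrm{vol}(K'h_\alpha\Omega))$. Elements of $K'h_\alpha\Omega$ have singular values comparable to those of $h_\alpha$. So the formula for Haar measure in Cartan coordinates bounds this volume by a constant times $\prod_{i<j}(M_i(\alpha)/M_j(\alpha))^{1/2}=B(\alpha)$. This proves the claim.

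From \eqref{cell} and $n\geq2$ we obtain
\begin{align}\label{BV}
B(0)V(0)=|\tau|\prod_jM_j^{n+1-j}\ll C^n,\qquad B(\alpha)V(\alpha)^{1/(n+1)}\ll C^{n/2}.
\end{align}
The logarithm of the left side of the second bound is affine in $\alpha$, so it suffices to check $\alpha=0$ and $\alpha=1$. There it is at most $M_n\prod_jM_j^{n/2+1-j}$ and $M_nM_1^{n/2}$, respectively. The first bound in \eqref{BV} gives the assertion about the volume.

\emph{Step 2: one box.} Let $\phi\geq0$ be a smooth bump of height $1$ adapted to the set $U_\tau\times\{\|h^tZh\|_\op\leq\delta\}$. Then $\int\phi\asymp V^{-1}$. Since $\delta$ is small, $|\widehat\phi|\gg V^{-1}$ on the box of $h$. Put
$$
(\nu\star\phi)(y_0,Z_0):=\int\phi(y/y_0,Z-Z_0)\,d\nu(y,Z).
$$
For $|\nu|\leq|\nu_g|$, Plancherel's theorem gives
\begin{align}\label{gallagher}
\int_{\mathrm{box}}|\widehat\nu|^2\ll V^2\|\nu\star\phi\|_2^2\leq V^2\big\||\nu_g|\star\phi\big\|_2^2 .
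\end{align}

These convolutions vanish unless $(y_0/y_1,Z_0)$ lies in a fixed compact set. For such $(y_0,Z_0)$ put $p:=\mathbf u(-Z_0)\mathbf m(h)$, and define $\varphi$ by
$$
\varphi(y\,x(Z)p):=R^\rho|y|^{-\rho}\omega(y/y_1,Z)\,\phi(y/y_0,Z-Z_0).
$$
By \eqref{action} this is a packet of type $(\tau,t)$ with $t\asymp R/|\det h|$. Thus $t^{n+1}\asymp|\tau|R^{n+1}/V$. With $\Phi=\varphi\otimes\Phi^\infty$ we have
$$
(\nu_g\star\phi)(y_0,Z_0)=R^{-\rho}\Theta(gp,\Phi),\qquad(|\nu_g|\star\phi)(y_0,Z_0)=R^{-\rho}\Theta(gp,|\Phi|).
$$
For $g\in\UU$ the point $gp$ lies in $[G]_\Lambda$, where $\Lambda=(2+RC)^{O(1)}$. So \eqref{locglob} and \eqref{moment:abs} bound the integral over $\UU$ of the right side of \eqref{gallagher} by a constant times
\begin{align}\label{onebox}
(RC)^\eps V^2R^{-n-1}\big(|\tau|^{-1}t^{n+1}+|\tau|^{-2}t^{2n+2}\big)\asymp(RC)^\eps(V+R^{n+1}).
\end{align}

\emph{Step 3: proof of \eqref{sieve:abs}.} By \eqref{onebox} the cell contributes
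$$
O\big((RC)^\eps B(\alpha)(V(\alpha)+R^{n+1})\big)
$$
for every $\alpha$. If $V(0)\geq R^{n+1}$, take $\alpha=0$ and use the first bound in \eqref{BV}. If $V(1)\leq R^{n+1}$, take $\alpha=1$ and use $B(1)=1$. Otherwise choose $\alpha$ with $V(\alpha)=R^{n+1}$. Then
$$
B(\alpha)R^{n+1}=R^nB(\alpha)V(\alpha)^{1/(n+1)}\ll R^nC^{n/2}.
$$

\emph{Step 4: proof of \eqref{sieve:sign}.} Take $\alpha=0$. Let $m_*:=\max_vm_{v,1}$, and let $\Delta$ be the flat Laplacian on $A\times Y$. We repeat Step 2 with
$$
\phi':=m_*^{-2N}(1-\Delta)^N\phi
$$
in place of $\phi$. Each derivative of $\phi$ costs $O(m_*)$, so we again obtain packets $\varphi$ of type $(\tau,t)$. On the cell the symbol of $1-\Delta$ is comparable to $m_*^2$. Hence $|\widehat{\phi'}|\gg V^{-1}$ on the intersection of the cell with the box. Integration by parts gives $\int\varphi\ll R^{2\rho}V^{-1}m_*^{-2N}$. By the first inequality in \eqref{gallagher} and by \eqref{moment:sign}, this intersection contributes
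$$
\ll R^{n+1}m_*^{-4N}+(RC)^\eps V\big(1+|\tau|^{1/2}t^{n-1}\big).
$$

Multiply by the number $B(0)$ of boxes. For large $N$ the first term gives $O(R^{n+1})$, and $B(0)V(0)\ll C^n$. Since $t\asymp R\prod_jM_j^{-1/2}$, \eqref{cell} gives
\begin{align*}
B(0)V(0)|\tau|^{1/2}t^{n-1}&\asymp R^{n-1}|\tau|^{3/2}\prod_jM_j^{\rho+1-j}\\
&\ll R^{n-1}C^\rho\,|\tau|^{\frac32-\frac{n(n-1)}2-\rho(n'-n)}.
\end{align*}
The exponent of $|\tau|$ is $-1$ for $n=2$ and is negative for $n\geq3$. This completes the proof.
\end{proof}

\section{The global summation formula}\label{sec:global}

In the next proposition $a$ and $b$ may be in either order.

\begin{prop}\label{prop:bound}
Suppose that $a>\rho$ and $1/a+1/b<2/n$. Then every $f\in\HH^{a,b}$ is continuous. Let $\Phi=f\otimes\Phi^\infty$, and let $\Psi$ be as in Theorem \ref{thm:intro}.
\begin{enumerate}
\item If \eqref{cond2} holds, then $\sum_\gamma\Psi(\gamma/r)\Phi(\gamma)\ll\|f\|_{a,b}$, uniformly in $r\geq1$.
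\item If \eqref{cond3} holds, then $\sum_\gamma|\Phi(\gamma)|\ll\|f\|_{a,b}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\sigma=ab/(a+b)>n/2$. So $\cC^{-\sigma}$ is square integrable, by the volume bound in Theorem \ref{thm:sieve}. By Proposition \ref{prop:sobolev} the Fourier transform of $\beta\widetilde f$ is then integrable for all $\beta\in C_c^\infty(Y)$. Thus $f$ is continuous on the chart. The translates of the chart cover $X(F_\infty)$, so $f$ is continuous everywhere.

Fix a nonzero $\beta\geq0$, and regard it as an $A$-invariant function on $X(F_\infty)$. The group $K_\infty$ is transitive on $A\backslash X(F_\infty)$. Hence $\int_\UU\beta(xg)\,dg$ is a positive constant, which we normalize to be $1$. Put $f_g(x):=\Psi(xg^{-1}/r)f(xg^{-1})$ and $u_g:=\beta\widetilde{f_g}$. Then
$$
\sum_\gamma\Psi(\gamma/r)\Phi(\gamma)=\int_\UU\int u_g\,d\mu_g\,dg .
$$
For (2) we omit $\Psi$ and replace the inner integral by $\int|u_g|\,d|\mu_g|$.

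Choose a smooth partition of unity $\sum_j\phi(y/y_j)=1$ on $A$, where $\phi\in C_c^\infty(A)$ and $y_j=(2^{j_v})_v$ with $j_v\in\ZZ$. Put $u_{g,j}:=\phi(y/y_j)u_g$. Take $\omega=1$ on the support of $\phi\beta$, and let $\nu_{g,j}$ be the measure of \S\ref{sec:sieve} for $y_1=y_j$. Only indices with $R=|y_j|\gg1$ contribute. The number of these with $\|y_j\|\leq2^i$ is bounded by a polynomial in $i$.

On the support of $\omega(y/y_j,Z)$, the function $\phi(y/y_j)\Psi(y\,x(Z)g^{-1}/r)$ has invariant derivatives that are bounded uniformly in $j$, $g$ and $r$. Since $\cC$ is moderate, Proposition \ref{prop:sobolev} gives
$$
\big\|(\|y_j\|^a+\cC^\sigma)\widehat u_{g,j}\big\|_2\ll\|f\|_{a,b}.
$$
The contribution of $j$ to the inner integral is $\int\widehat u_{g,j}\widehat\nu$. Here $\nu=\nu_{g,j}$ in case (1), and in case (2) $\nu$ is a measure with $|\nu|\leq|\nu_{g,j}|$. By Cauchy-Schwarz, first in $(\eta,T)$ and then in $g$, the total contribution of $j$ is
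$$
\ll\|f\|_{a,b}\Big(\sum_{C=1,2,4,\dots}\Xi^{-2}S(R,C)\Big)^{1/2},\qquad\Xi:=\max(\|y_j\|^a,C^\sigma),
$$
where $S(R,C)$ is the right side of \eqref{sieve:sign} in case (1) and of \eqref{sieve:abs} in case (2).

Now $R\leq\Xi^{1/a}$ and $C\leq\Xi^{1/a+1/b}$. So the quantities $C^n$, $R^{n+1}$, $R^{n-1}C^{(n+1)/2}$ and $R^nC^{n/2}$ are bounded by the powers of $\Xi$ with exponents
$$
\frac na+\frac nb,\qquad\frac{n+1}a,\qquad\frac12\Big(\frac{3n-1}a+\frac{n+1}b\Big),\qquad\frac12\Big(\frac{3n}a+\frac nb\Big).
$$
In each case the three exponents that occur are less than $2$. The contribution of $j$ is therefore $O(\|f\|_{a,b}\|y_j\|^{-c})$ for some $c>0$, and the sum over $j$ converges.
\end{proof}

The boundary terms need no separate estimate, for the following reason.

\begin{lem}\label{lem:boundary}
Fix $\Phi^\infty\in\cS^\infty$. For $f\in\cS_\infty$ and $\Phi=f\otimes\Phi^\infty$, the terms $\BB_\eta(g,\Phi)$ and $\BB_\eta(g,\FF(\Phi))$ vanish outside a finite set of $\eta$. Each of them is a linear combination of finitely many of the functions
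$$
\Theta(g,\ell(c)\Phi)-\Theta(g,\ell(c^{-1})\FF(\Phi)),\qquad c\in\A^\times .
$$
The finite set, the ideles $c$ and the coefficients do not depend on $f$ or $g$.
\end{lem}

\begin{proof}
The functions $\Phi^\infty$ and $\FF(\Phi^\infty)$ are invariant under an open subgroup of $\widehat\OO^\times$. Only finitely many quadratic Hecke characters are trivial on it. This gives the first assertion.

The operator $\ell(c)$ preserves the Schwartz space and multiplies $\Phi_{\chi_s}$ by $\chi_s(c)^{-1}$. The poles are simple, so \eqref{PSF} for $\ell(c)\Phi$ reads
$$
\Theta(g,\ell(c)\Phi)-\Theta(g,\ell(c^{-1})\FF(\Phi))=\sum_\eta\big(\eta(c)^{-1}\BB_\eta(g,\Phi)-\eta(c)\BB_\eta(g,\FF(\Phi))\big).
$$
The quasi-characters $\eta^{\pm1}$ are distinct, and hence linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
(1) For $a>\rho$ the function $(1+\|x\|)^{-a}$ is square integrable. Hence $\|f\|_1+\|\FF(f)\|_1\ll\|f\|_{a,b}$. By \eqref{mean} the two sums over $X(F)$ converge absolutely almost everywhere, and they define continuous maps $\HH^{a,b}\to L^1([G])$. This applies to every element of $\cS^\infty$, and in particular to the finite part of $\ell(c)\Phi$. By Lemma \ref{lem:boundary} the boundary terms are continuous maps as well. The identity \eqref{PSF} holds on $\cS_\infty$, so by Proposition \ref{prop:dense} it holds on $\HH^{a,b}$.

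(2) Since $a\leq b$, condition \eqref{cond2} remains true when $a$ and $b$ are exchanged. Adding the two inequalities gives $1/a+1/b<2/n$. So Proposition \ref{prop:bound}(1) applies both to $f\in\HH^{a,b}$ and to $\FF(f)\in\HH^{b,a}$, and to their translates. The truncated sums at $g$ are thus linear forms in $f$ that are bounded uniformly in $r$ and locally uniformly in $g$. On the dense subspace $\cS_\infty$ they converge to the full sums. Hence they converge on all of $\HH^{a,b}$, to limits that do not depend on $\Psi$.

Let $f_i\in\cS_\infty$ tend to $f$. By the uniform bound and Lemma \ref{lem:boundary}, each term of \eqref{PSF} for $f_i$ converges locally uniformly in $g$. The limits are continuous, they agree almost everywhere with the terms defined in (1), and they satisfy \eqref{PSF}.

(3) Condition \eqref{cond3} gives $a>3n/4\geq\rho$. Since $a\leq b$, it implies \eqref{cond2}, and it remains true when $a$ and $b$ are exchanged. Now apply Proposition \ref{prop:bound}(2) to the translates of $\Phi$ and $\FF(\Phi)$.
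\end{proof}

When $f$ is $K_\infty$-finite, its Mellin transform converges for $0<\re(s)<a$ and depends continuously on $f$. In that case $\BB_\eta(g,\Phi)$ is still the residue of an Eisenstein series. In general it is the sum of these residues over the $K_\infty$-isotypic components of $f$.

\begin{proof}[Proof of Corollary \ref{cor:pointwise}]
Integration in the variables $|x|_v$ shows that $f\in\HH^{a,a}$ for $\rho<a<\rho+\eps$, and that $m(x):=|x|^{-\rho+\eps}(1+\|x\|)^{-\rho-2\eps}$ is integrable. The function $m$ changes by a bounded factor under a compact subset of $G(F_\infty)$. So \eqref{mean} and \eqref{locglob} show that $\Theta(g,m\otimes|\Phi^\infty|)$ converges locally uniformly. For $g$ in a compact set, only finitely many terms of $\Theta(g,\Phi)$ have $\|\gamma g\|\leq1$. Hence $\Theta(g,\Phi)$ converges absolutely and is continuous. The same holds for $\ell(c)\Phi$ and $\ell(c)\FF(\Phi)$. By Lemma \ref{lem:boundary} and density, the boundary terms are continuous too. So the identity of Theorem \ref{thm:intro}(1) holds everywhere.
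\end{proof}

\section{Optimality of the conditions}\label{sec:sharp}

We prove Theorem \ref{thm:sharp} by building a function at each large scale and adding these together.

\begin{lem}\label{lem:glue}
Let $f_i\in C_c^\infty(X(F_\infty))$ be bounded in $\HH^{a,b}$, and suppose that each compact set meets only finitely many of their supports. After passing to a subsequence, the supports are disjoint and $\sum_if_i/i$ is a smooth element of $\HH^{a,b}$.
\end{lem}

\begin{proof}
The sequence tends weakly to $0$ in $L^2$, and hence in $\HH^{a,b}$. Choose a subsequence with disjoint supports such that the inner product of $f_i$ and $f_j$ is at most $2^{-i-j}$ in absolute value for $i\neq j$.
\end{proof}

Since $\sum1/i=\infty$, it is enough in each case to find, for all large $r\in\RR_{>0}$, a function $f$ supported as in Lemma \ref{lem:upper} for which the sum in question is $\gg\|f\|_{a,b}$. Put
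$$
R:=|r|,\qquad C:=R^{1+a/b},\qquad q:=C^{1/(2D)} .
$$
Then $|q|=C^{1/2}$ and $|q^2/r|^b=R^a$. So Lemma \ref{lem:upper} gives $\|f\|_{a,b}\ll R^am$. Fix nonnegative $\phi\in C_c^\infty(A)$ and $\beta\in C_c^\infty(Y)$ that equal $1$ near $1$ and near $0$, respectively.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take $f(y\,x(Z))=\phi(y/r)\beta(Z)$. Then $\|f\|_{a,b}\ll R^{a+\rho}$. The function $|\Phi^\infty|$ is bounded below on a nonempty open set. So Lemma \ref{lem:count} gives $\sum_\gamma|\Phi(\gamma g)|\gg_gR^{2\rho}\geq R^{a+\rho}$ once $r$ is large in terms of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $h=\mathrm{diag}(q,1,\dots,1)$ and $f(y\,x(Z))=\phi(y/r)\beta(hZh)$. A minor of $\partial$ involves the first row and the first column at most once each, so applying it costs at most $q^2$. Lemma \ref{lem:upper} therefore applies with $m=R^\rho C^{-\rho/2}$.

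The points $y\,x(Z)$ with $Z=\left(\begin{smallmatrix}0&\\&Z'\end{smallmatrix}\right)$ form the chart of the space $X$ for $\Sp_{2n-2}$. On them $f=\phi(y/r)\beta(Z)$. By Lemma \ref{lem:count} for that group, there are $\gg R^n$ rational points of this form that lie in $X(\widehat\OO)$ and have $f=1$. Since $\Phi\geq0$,
$$
\frac{\sum_\gamma\Phi(\gamma)}{\|f\|_{a,b}}\gg R^{n-a-\rho}C^{\rho/2}=R^{\frac a4\left(\frac{3n-1}a+\frac{n+1}b-4\right)}\geq1 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Write $\Phi^\infty=\Phi_S\otimes\mathbf b^S$, where $S$ contains the places above $2$ and the finite places at which $F$ or $\psi$ ramifies. Choose a nonempty, relatively compact open set $\Omega=\Omega_\infty\times\Omega_S\times X(\widehat\OO^S)$ such that $\Omega_\infty$ and $\Omega_S$ have compact closure in the chart, $\phi(y)\beta(Z)=1$ on $\Omega_\infty$, and $|\Phi_S|\gg1$ on $\Omega_S$. Then choose a compact open subgroup $\mathcal L=\mathcal L_S\times(\widehat\OO^S)^n$ of $(\A^\infty)^n$ such that $\psi_S(uZu^t)=1$ whenever $u\in\mathcal L_S$ and $y\,x(Z)\in\Omega_S$.

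Let $w$ be a Schwartz function on $F_\infty^n$ whose Fourier transform $\widehat w$ has compact support and satisfies $\widehat w(0)\neq0$. Put
$$
\theta(Z):=\sum_{u\in F^n\cap\mathcal L}w(u/q)\,\psi_\infty(uZu^t),\qquad f(y\,x(Z)):=\phi(y/r)\beta(Z)\theta(Z).
$$
The frequencies $u^tu$ of $\theta$ lie in a lattice, and they determine $u$ up to sign. They have rank at most one, so all their minors are $O(1+\|u\|_\op^2)$. By Parseval's identity, Lemma \ref{lem:upper} applies with $m=R^\rho C^{n/4}$. Hence
\begin{align}\label{thetanorm}
\|f\|_{a,b}\ll R^{a+\rho}C^{n/4}.
\end{align}

Let $\gamma=y\,x(Z)\in X(F)\cap r\Omega$. By Lemma \ref{lem:count} there are $\gg R^{n+1}$ such points. They satisfy $H(L_\gamma)\asymp R$, and each Lagrangian arises from $O(1)$ of them. Since $Z$ is rational, $\psi_\infty(uZu^t)=\psi^\infty(-uZu^t)$. Poisson summation on $F^n$ gives
$$
\theta(Z)=C^{n/2}\sum_{\xi\in F^n}\widehat w(q\xi)\,\mathcal G(\xi),\qquad\mathcal G(\xi):=\int_{\mathcal L}\psi^\infty(u\xi^t-uZu^t)\,du .
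$$

The factor of $\mathcal G$ at $S$ is a constant times the characteristic function of a fixed compact open subgroup. At a finite place $v\notin S$ we may change basis by $\GL_n(\OO_v)$ so that $Z=\mathrm{diag}(z_1,\dots,z_n)$. The local factor $\mathcal G_v(\xi)$ is then a product of quadratic Gauss integrals. It vanishes unless $|\xi_i|_v\leq\max(1,|z_i|_v)$ for all $i$, and
$$
|\mathcal G_v(0)|=\prod_i\max(1,|z_i|_v)^{-1/2}=|x(Z)|_v^{-1/2}=|y|_v^{1/2}.
$$
By the product formula $|\mathcal G(0)|\asymp R^{-1/2}$. Call $\gamma$ \textbf{exceptional} if some $\xi\neq0$ contributes to the sum. If $\gamma$ is not exceptional, then $|\Phi(\gamma)|\gg C^{n/2}R^{-1/2}$.

Suppose that $\xi\neq0$ contributes. Consider the linear form $(u,uZ)\mapsto u\xi^t$ on $L_\gamma$. Its norm is $O(|q|_v^{-1})$ at $v|\infty$, is $O(1)$ at $v\in S$, and is at most $1$ at the other places. The contraction of $\gamma$ with this form is a Pl\"ucker vector for its kernel $W$. Hence $H(W)\ll RC^{-1/2}$. By Lemma \ref{lem:pairs}(2) the number of exceptional points is
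$$
\ll(RC^{-1/2})^nR^2\leq R^{n+2}C^{-1}=o(R^{n+1}).
$$
Together with \eqref{thetanorm} this gives
$$
\frac{\sum_\gamma|\Phi(\gamma)|}{\|f\|_{a,b}}\gg\frac{R^{n+1/2}C^{n/2}}{R^{a+\rho}C^{n/4}}=R^{\frac a4\left(\frac{3n}a+\frac nb-4\right)}\geq1 .\qedhere
$$
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:dense}}\label{App}

For $v|\infty$ let $\HH_v\subset L^2(X(F_v))$ be the local analogue of $\HH^{a,b}$, with weights $|x|_v^{aD/D_v}$ and $|x|_v^{bD/D_v}$. It is the domain of a self-adjoint operator $T_v\geq1$, and its norm is $\|T_vf\|_2$. The local Fourier transforms are unitary, so $\|f\|_{a,b}\asymp\sum_v\|T_vf\|_2$. The operators $T_v$ act on different tensor factors. By the spectral theorem the Hilbert tensor product of the $\HH_v$ is dense in $\HH^{a,b}$. So it is enough to treat one place, where we again call the exponents $a$ and $b$.

We may also fix a $K_v$-type. A function of this type is a function of the radius $r>0$, with values in a finite-dimensional space of functions on $\{|x|_v=1\}$. Put $f^\sharp(s):=\int_0^\infty f(r\,\cdot)|r|_v^{s+\rho}\,d^\times r$. Then
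$$
\FF(f)^\sharp(-s)=m(s)f^\sharp(s)
$$
for a meromorphic matrix $m(s)$. By (F1) and (F2), both $m$ and $m^{-1}$ have finitely many poles and polynomial growth in every vertical strip. Neither has a pole on $\re(s)=0$, and $m$ is holomorphic for $\re(s)\leq0$.

Let $\vartheta=r\,\partial/\partial r$. Suppose that $(1+|x|_v^{-N})\vartheta^ih\in L^2$ for all $i$. The Paley-Wiener theorem for the strip $-N\leq\re(s)\leq0$ gives
\begin{align}\label{PW}
\big\||x|_v^N\FF(h)\big\|_2\ll_N\sum_{i\leq i_0(N)}\big\||x|_v^{-N}\vartheta^ih\big\|_2 .
\end{align}

Call $f$ \textbf{regular} if $\vartheta^if\in\HH_v$ for all $i$. Convolution on $\RR_{>0}$ shows that regular functions are dense. Let $\phi$ be a smooth function on $\RR_{>0}$ that is $1$ near $0$ and $0$ near $\infty$. For regular $f$ put
$$
f_R:=(1-\phi(|x|_v/R))f .
$$
By \eqref{PW}, $f_R\to0$ in $\HH_v$ as $R\to\infty$, and $(1+|x|_v)^N\vartheta^i\FF(f_R)\in L^2$ for all $i$ and $N$. Subtracting $f_R$, we may assume that $f$ has bounded support. Now apply the same argument to $\FF(f)$, and subtract $\FF^{-1}(\FF(f)_R)$ from $f$. We are reduced to the case where $(1+|x|_v)^N\vartheta^if$ and $(1+|x|_v)^N\vartheta^i\FF(f)$ lie in $L^2$ for all $i$ and $N$.

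Fix $N>\max(a,b)$. The function $\FF(f)^\sharp(-s)$ is holomorphic for $\re(s)<0$. Choose $g\in C_c^\infty(X(F_v),K_v)$, of the given $K_v$-type, such that $g^\sharp(-s)$ agrees with it to high order at the finitely many poles of $m^{-1}$ in $-N\leq\re(s)<0$. Put $h:=f-\FF^{-1}(g)$. On the imaginary axis
$$
h^\sharp(s)=m(s)^{-1}\big(\FF(f)^\sharp(-s)-g^\sharp(-s)\big),
$$
and the right side has no poles in $-N\leq\re(s)\leq0$. By the Paley-Wiener theorem, $(|x|_v^N+|x|_v^{-N})\vartheta^ih\in L^2$ for all $i$.

Cut $h$ off smoothly near $0$ and near $\infty$. This gives elements of $C_c^\infty(X(F_v),K_v)$, and by \eqref{PW} they converge to $h$ in $\HH_v$. These functions and $\FF^{-1}(g)$ are Schwartz, so $f$ lies in the closure of the Schwartz space. \qed

\begin{thebibliography}{GHL}

\bibitem[Ar]{Ar} J.~Arthur, \emph{Intertwining operators and residues I. Weighted characters}, J. Funct. Anal. 84 (1989), 19--84.

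\bibitem[BR]{BR} J.~Bernstein and A.~Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. (2002), 2155--2174.

\bibitem[BK1]{BK1} A.~Braverman and D.~Kazhdan, \emph{$\gamma$-functions of representations and lifting}, Geom. Funct. Anal., Special Volume (2000), 237--278.

\bibitem[BK2]{BK2} A.~Braverman and D.~Kazhdan, \emph{Normalized intertwining operators and nilpotent elements in the Langlands dual group}, Mosc. Math. J. 2 (2002), 533--553.

\bibitem[CSS]{CSS} S.~Caracciolo, A.~D.~Sokal and A.~Sportiello, \emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians}, Adv. in Appl. Math. 50 (2013), 474--594.

\bibitem[CG]{CG} Y.~Choie and J.~R.~Getz, \emph{Schubert Eisenstein series and Poisson summation for Schubert varieties}, arXiv:2107.01874.

\bibitem[FMT]{FMT} J.~Franke, Yu.~I.~Manin and Y.~Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. 95 (1989), 421--435.

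\bibitem[Ga]{Ga} P.~X.~Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem[Ge]{Ge} J.~R.~Getz, \emph{Summation formulae for quadrics}, arXiv preprint (2022).

\bibitem[GH]{GH} J.~R.~Getz and C.-H.~Hsu, \emph{The Fourier transform for triples of quadratic spaces}, arXiv preprint (2020).

\bibitem[GHL]{GHL} J.~R.~Getz, C.-H.~Hsu and S.~Leslie, \emph{Harmonic analysis on certain spherical varieties}, arXiv:2103.10261.

\bibitem[GL]{GL} J.~R.~Getz and B.~Liu, \emph{A refined Poisson summation formula for certain Braverman-Kazhdan spaces}, arXiv:1707.06091.

\bibitem[Gr]{Gr} K.~Gr\"ochenig, \emph{An uncertainty principle related to the Poisson summation formula}, Studia Math. 121 (1996), 87--104.

\bibitem[Hs1]{Hs1} C.-H.~Hsu, \emph{Asymptotics of Schwartz functions}, arXiv:2112.02403.

\bibitem[Hs2]{Hs2} C.-H.~Hsu, \emph{Weyl algebras on Braverman-Kazhdan spaces}, arXiv:2606.01206.

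\bibitem[Hs3]{Hs3} C.-H.~Hsu, \emph{Geometrization of summation formulae for quadrics}, arXiv:2606.01491.

\bibitem[Ik]{Ik} T.~Ikeda, \emph{On the location of poles of the triple $L$-functions}, Compositio Math. 83 (1992), 187--237.

\bibitem[KL]{KL} J.-P.~Kahane and P.-G.~Lemari\'e-Rieusset, \emph{Remarques sur la formule sommatoire de Poisson}, Studia Math. 109 (1994), 303--316.

\bibitem[KY]{KY} D.~Kelmer and S.~Yu, \emph{Second moment of the light-cone Siegel transform and applications}, arXiv:2212.11035.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Pf]{Pf} R.~Pfitscher, \emph{Integrability of Siegel transforms and an application}, arXiv:2511.15568.

\bibitem[ST]{ST} M.~Saucedo and S.~Tikhonov, \emph{Poisson summation formula in weighted Lebesgue spaces}, arXiv:2412.07661.

\bibitem[SW]{SW} E.~M.~Stein and G.~Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. 87 (1958), 159--172.

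\end{thebibliography}

\end{document}
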